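\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\bigskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
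\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gldim}{gl.dim}

\title{Euler Products of Biset Functors:\\ Tilting Modules and Global Dimension\footnote{{\bf MR Subject Classification:} 16G10, 16E10, 19A22, 20D30. {\bf Keywords:} biset functor, twisted category algebra, highest weight category, tilting module, global dimension, crown.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The complex biset functors on a finite section-closed set of finite groups form a highest weight category, which arises by condensation from a twisted split category algebra $A$. We prove a tensor product theorem for this category and for $A$: the standard, costandard, simple and indecomposable tilting objects are direct sums of tensor products of local modules, with one factor for each type of chief factor. The local modules are determined completely. This gives a construction and a character formula for all tilting biset functors, a K\"unneth formula for the extensions between standard and simple functors, and the exact global dimension. No solvability assumption is made.
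\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\cD$ be a finite set of finite groups that is closed under taking subquotients, up to isomorphism. Webb \cite{W} proved that the complex biset functors on $\cD$ form a highest weight category. Boltje and Danz \cite{BD1,BD2} realized this category as the module category of a condensed algebra $\eps A\eps$, where $A$ is a twisted split category algebra spanned by the subgroups of the products $G\times H$. They derived the highest weight structure, with its standard and costandard objects, from that of $A$.

\medskip
The finer invariants of this structure have been hard to reach. The simple functors are described through bilinear forms in \cite{BST}. Bouc found the composition factors of the Burnside functor \cite[Chapter~5]{Bo1}, and the dimensions of the evaluations of $S_{H,\C}$ for $p$-groups $H$ \cite{Bo2}. The global dimension is finite, and it is zero if and only if all groups in $\cD$ are cyclic \cite{Ba,W}. We know of no general determination of the global dimension, or of the indecomposable tilting objects in the sense of Ringel \cite{Ri}. In this paper we solve both problems, for every $\cD$.

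\medskip
The solution rests on one formula. To each type $c$ of chief factor we attach a \emph{local category}, and we show in Theorem~\ref{thm local} that its blocks are simple or infinite zigzags. Let $F$ be any of the symbols $\Delta,\nabla,S,T$, standing for standard, costandard, simple and tilting. Our main result, Theorem~\ref{thm main}, says that the modules $F_{H,V}$ are the $\Aut(H)$-isotypic parts of an \emph{Euler product}
$$F_H(U)=\bigoplus_{\pi\colon U\twoheadrightarrow H/\Soc(H)}\ \bigotimes_c F_{H_c}(U_c)$$
of the corresponding local modules. It also shows that the groups $\Ext^n(F_H,\nabla)$ factor in the same way.

\medskip
In Section~\ref{sec tilting} we shall read off all tilting characters. For instance, the tilting hull of the Burnside functor has at $G$ a basis indexed by conjugacy classes of pairs $(U,\cN)$. Here $U\le G$, and $\cN$ is a set of normal subgroups of $U$ whose quotients belong to a short list and have socles of distinct types. In Section~\ref{sec gldim} we shall prove that
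$$\gldim A=\gldim \eps A\eps=2\max_{K\in\cD}\delta(K),$$
where $\delta(K)$ is an explicit sum over the homogeneous components of $\Soc(K)$. For the subquotients of a $p$-group of sectional rank $n\ge1$, the global dimension is $2(n-1)$.

\medskip
Several earlier ideas enter the proofs. The factorization lifts to modules the factorization of the Eulerian function of a group over its crowns, due to Gasch\"utz \cite{G} and Detomi--Lucchini \cite{DL}. The idempotents and bases of Section~\ref{sec algebra} are those of Bouc \cite[Chapters~5 and~6]{Bo1} and Knop \cite{K1,K2}. For non-abelian types the local categories are wreath product versions of the partition category, whose blocks are known from Martin \cite{Ma}, Comes--Ostrik \cite{CO1} and Mori \cite{Mo}. We give one argument for all types, including those with non-split extensions. It uses a form of the splitting objects of \cite{CO2}, and a theorem of Friedman and Hanlon \cite{FH}. The passage from standard modules to the global dimension follows Mazorchuk and Ovsienko \cite{MO}. Flake and Gruber \cite{FG} realize certain of Knop's categories as tilting objects in a Ringel dual. Those objects correspond to our projective modules, not to the tilting modules constructed here.

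\medskip
Throughout, groups are finite, the ground field is $\C$, and a module over a linear category is a linear functor to finite-dimensional vector spaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Twisted Category Algebra of Subgroups}\label{sec algebra}

We first replace $A$ by a Morita equivalent category with a short presentation. Then we express extensions by costandard modules as lattice homology.

\begin{notation}\label{nota A}
(a)\, For subgroups $L\le G\times H$ and $L'\le H\times K$, let $L*L'\le G\times K$ be their composite as relations, and put
$$L\cdot L':=|\{h\in H\mid (1,h)\in L,\ (h,1)\in L'\}|\cdot L*L'.$$
This defines a $\C$-linear category whose objects are the finite groups. Let $A$ be the algebra of its full subcategory on $\cD$. After rescaling $L\le G\times H$ by $|H|$, this is the algebra $\C_\kappa\mathsf{C}$ of \cite[7.1]{BD2}.

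\smallskip
(b)\, We recall the following from \cite[7.2, 7.3 and Theorem~7.7]{BD2}. The algebra $A$ is quasi-hereditary. Its labels are the pairs $(H,V)$ with $H\in\cD$ and $V$ a simple $\C\Aut(H)$-module, and proper subquotients give higher labels. Let $\eps\in A$ be the idempotent that averages over the inner automorphisms of each group. Then the $\eps A\eps$-modules are the biset functors on $\cD$. The set $\Lambda'$ of labels on which $\Inn(H)$ acts trivially consists of the labels not killed by $\eps$, and it is closed from above for a partial order defining the quasi-hereditary structure.

Consequently, for labels in $\Lambda'$, multiplication by $\eps$ carries the standard, costandard, simple and indecomposable tilting modules of $A$ to those of $\eps A\eps$, and it preserves the groups $\Ext^n(\Delta_{H,V},-)$; see \cite[Appendix, A3 and A4]{D}.
\end{notation}

\begin{nothing}\label{noth R}
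{\bf Subdirect products.}\,
Let $\mu$ be the M\"obius function of subgroup lattices. For $L\le G\times H$ put $[L]:=\sum_{X\le L}\mu(X,L)X$, and let $e_U$ be the element $[L]$ for the diagonal $L$ of $U\times U$. The identity of $G$ is a sum of orthogonal idempotents, one for each $U\le G$, and the one belonging to $U$ is equivalent to $e_U$. Let $\cR$ be the category of the pairs $(U,e_U)$, written simply as $U$. The space $\cR(U,Y)$ of morphisms from $Y$ to $U$ has as a basis the $[L]$ with $L\le U\times Y$ subdirect. Thus $A$-modules are the same as modules $M$ over the full subcategory of $\cR$ on $\cD$, and the associated biset functor is
\begin{equation}\label{eqn biset}
(\eps M)(G)=\bigoplus_{U}M(U)^{N_G(U)},
\end{equation}
where $U$ runs over the subgroups of $G$ up to conjugacy.

For an epimorphism $\phi\colon U\to U'$ with kernel $N$, put
$$u_\phi:=[\{(x,\phi(x))\}]\in\cR(U,U'),\qquad d_\phi:=|N|^{-1}[\{(\phi(x),x)\}]\in\cR(U',U),$$
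$$m(\phi):=m_{U,N}:=|U|^{-1}\sum_{XN=U}|X|\,\mu(X,U).$$
We write $u_N,d_N$ if $\phi$ is the quotient map. The numbers $m(\phi)$ are multiplicative under composition, and $\sum_{\phi(X)=X'}|X|\mu(X,U)=m(\phi)\,|N|\,|X'|\,\mu(X',U')$ for $X'\le U'$; see \cite[Sections~5.2 and~5.3]{Bo1}. Let a bar denote the image under $\phi\times\mathrm{id}_Y$. M\"obius inversion and the last identity give, respectively,
\begin{equation}\label{eqn ud}
u_\phi[L']=\sum_{\bar L=L'}[L],\qquad d_\phi[L]=\frac{|L|}{|\bar L|\,|N|}\,m(L\to\bar L)\,[\bar L],
\end{equation}
for subdirect $L\le U\times Y$ and $L'\le U'\times Y$. In particular, $u$ and $d$ are functorial. By Goursat's Lemma and triangularity, the products $u_\phi d_\psi$, for pairs of epimorphisms $U\to W\leftarrow Y$ up to isomorphism of $W$, form a second basis of $\cR(U,Y)$.
\end{nothing}

\begin{nothing}
{\bf Covers.}\,
A \emph{cover} of a group $B$ is an epimorphism $U\to B$. For covers, $\Epi$ and $\Aut$ refer to maps over $B$. The covers of $B$ are the objects of a category $\cR_B$, whose morphisms are spanned by the $[L]$ with $L\le U\times_BY$ subdirect. Thus $\cR=\cR_1$. For the rest of this section, $\cX$ is a full subcategory of some $\cR_B$ that is closed under quotient covers.
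\end{nothing}

\begin{lemma}\label{lemma pres}
The category $\cX$ is generated by the $u_\phi$ and $d_\phi$, subject to functoriality, to $d_\theta=u_\theta^{-1}$ for isomorphisms $\theta$, and to the following relations. For minimal normal subgroups $N$ and $N_1\ne N_2$ of $U$ lying in the kernel of $U\to B$,
\begin{align}
d_Nu_N&=m_{U,N},\tag{R1}\\
d_{N_2}u_{N_1}&=u\,d-|N_2|^{-1}\sum_X d_{\theta_X}.\tag{R2}
\end{align}
Here $u\,d$ passes through $U/N_1N_2$, the sum is over the common complements $X$ of $N_1$ and $N_2$, and $\theta_X$ is the isomorphism $U/N_1\cong X\cong U/N_2$.
\end{lemma}

\begin{proof}
Allow $N_1=N_2$ for the moment. Expanding $e_U$, we find that $|N_2|\,d_{N_2}u_{N_1}$ is the sum of the terms $\mu(X,U)\,|X\cap N_1\cap N_2|\cdot e_{U/N_2}X'e_{U/N_1}$. Here $XN_1=XN_2=U$, and $X'$ is the image of $X$ in $U/N_2\times U/N_1$. This gives (R1). If $N_1\neq N_2$, then these groups commute, so $X\cap N_i$ is normal in $U$. Hence either $X=U$, or $X$ is a common complement and a maximal subgroup. This gives (R2).

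The relations rewrite any word in the generators as a combination of words $u_\phi d_\psi$: each step shortens a word or moves a letter $d$ to the right of a letter $u$. Since the $u_\phi d_\psi$ form a basis, there are no further relations.
\end{proof}

\begin{nothing}\label{noth standard}
{\bf Standard modules and duality.}\,
Transposition of relations, rescaled by $|Y|/|U|$ on $\cX(U,Y)$, exchanges $u_\phi$ and $d_\phi$. So the conjugate-linear duals of the spaces $M(U)$ form a module $M^\circ$.

A \emph{label} is a pair $\lambda=(Y,V)$, with $Y\in\cX$ and $V$ a simple $\C\Aut(Y)$-module. Let $P_Y:=\cX(-,Y)$, and let $\Delta_Y$ be its quotient by all $u_\phi d_\psi$ with $\psi$ not invertible. Then $\Delta_Y(U)=\C\Epi(U,Y)$. Put $\Delta_\lambda:=\Delta_Y\otimes_{\Aut(Y)}V$ and $\nabla_\lambda:=\Delta_\lambda^\circ$. Let $S_\lambda\cong S_\lambda^\circ$ be the simple head of $\Delta_\lambda$, and let $P_\lambda$ be its projective cover. For $A$ these are the modules of \cite{BD2}. The kernel of $P_\lambda\to\Delta_\lambda$ has a finite filtration by standard modules belonging to proper quotients of $Y$. Hence $\Delta_\lambda$ has a finite minimal projective resolution.
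\end{nothing}

\begin{lemma}\label{lemma selfdual}
The $[L]$ with $m(L\to Y)=0$ span a submodule of $P_Y$, and the quotient $\M_Y$ is self-dual.
\end{lemma}

\begin{proof}
Give $P_Y(U)$ the Hermitian form for which the $[L]$ are orthogonal, with square $|L|\,|U|^{-1}m(L\to Y)$. By (\ref{eqn ud}) and the multiplicativity of $m$, the maps $u_\phi$ and $d_\phi$ are adjoint. The stated span is the radical of the form.
\end{proof}

\begin{nothing}\label{noth homology}
{\bf Lattice homology.}\,
For $N\trianglelefteq U$, let $[1,N]$ be the lattice of normal subgroups of $U$ contained in $N$. A \emph{system} is a contravariant functor $\cF$ from $[1,N]$ to vector spaces. Let $\rH_0(\cF)$ be the quotient of $\cF(1)$ by the images of all $\cF(N')$ with $N'\neq1$, and let $\rH_n$ be the left derived functors.

If $N$ lies in the kernel of $U\to B$, then a module $M$ gives the system $N'\mapsto M(U/N')$, with the maps $u$. We denote its homology by $\rH_n(U,N;M)$. Let $\rH^0(U,N;M)\subseteq M(U)$ be the common kernel of the $d_{N'}$ with $1\ne N'\le N$, and let $\gamma(U,N;M)\colon\rH^0\to\rH_0$ be the natural map. We omit $N$ when it is the whole kernel of $U\to B$.
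\end{nothing}

\begin{lemma}\label{lemma homology}
{\rm (a)}\, Restriction to $[1,N\cap\Soc(U)]$ does not change $\rH_*(\cF)$.

\smallskip
{\rm (b)}\, If $1\ne R\in[1,N]$ and all maps $\cF(N'R)\to\cF(N')$ are bijective, then $\rH_*(\cF)=0$.

\smallskip
{\rm (c)}\, On a product of lattices, $\rH_*$ takes external tensor products to tensor products.

\smallskip
{\rm (d)}\, On a Boolean lattice or a subspace lattice, $\rH_*(\cF)$ is computed by the Koszul complex. Its term in degree $j$ is $\bigoplus\St(N')\otimes\cF(N')$, summed over the $N'$ of length $j$, where $\St(N')$ is the sign module or the Steinberg module of $[1,N']$.

\smallskip
{\rm (e)}\, One has $\rH_n(U,N;\Delta_Y)=0$ for $n>0$. The epimorphisms $U\to Y$ that are injective on $N$ form a basis of $\rH_0(U,N;\Delta_Y)$.

\smallskip
{\rm (f)}\, One has $\Ext^n(M,\nabla_{U,W})\cong\Hom_{\Aut(U)}(\rH_n(U;M),W)$.
\end{lemma}

\begin{proof}
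The indecomposable projective systems $\C_{N_0}$ are constant on $[1,N_0]$ and zero elsewhere, and $\rH_0(\C_{N_0})=0$ unless $N_0=1$. The restriction in (a) is exact and preserves projectives and $\rH_0$. In (b), the system is pulled back from $[R,N]$ along $N'\mapsto N'R$, so it is resolved by systems $\C_{N_0}$ with $N_0\ge R$. For (c), tensor projective resolutions. For (d), filter $\cF$ by length. The system $\C$ concentrated at $N'\ne1$ has $\rH_j=\tilde\rH_{j-2}(\,]1,N'[\,)$, which by the Solomon--Tits theorem vanishes unless $j$ is the length of $N'$.

The system of $\Delta_Y$ is $\bigoplus_\phi\C_{N\cap\ker\phi}$, which gives (e). For $n=0$, assertion (f) is dual to $\Hom(\Delta_U,M)=\rH^0(U;M)$. The general case follows, since projective modules are acyclic by (e).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crowns and Local Categories}

The relations (R1) and (R2) only mix minimal normal subgroups of the same type. In this section we isolate one type.

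\begin{nothing}\label{noth types}
{\bf Types.}\,
For a chief factor $N/N'$ of $U$, let $C$ be its centralizer in $U$ and put $I:=NC$. Two chief factors have the same \emph{type} if they are abelian and isomorphic as $U$-modules, or if they are non-abelian, have the same $I$, and give isomorphic covers $U/C\to U/I$. This is the equivalence relation that defines crowns; see \cite{DL}. The group $I=I_c$ depends only on the type $c$, and it contains $\Soc(U)$. Types of quotients of $U$ are regarded as types of $U$. The socle is the direct product of its homogeneous components $\Soc_c(U)$, and $[1,\Soc(U)]$ is the product of the lattices $[1,\Soc_c(U)]$.

Let $X$ be a maximal subgroup of $U$, with core $X_U$. We shall use Baer's theorem \cite[A.15.2]{DH}. Either $U/X_U$ has a unique minimal normal subgroup, which contains its own centralizer, or it has exactly two. In the second case they are non-abelian, each is the centralizer of the other, and $X/X_U$ complements both. In either case $\Soc(U/X_U)$ has a single type $c$ and equals $I_c/X_U$. Every minimal normal subgroup of $U$ not contained in $X$ has this type. In particular, minimal normal subgroups with a common complement have the same type.
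\end{nothing}

\begin{nothing}\label{noth local}
{\bf Localization.}\,
A \emph{type over $B$} is an isomorphism class of finite simple $B$-modules $E$, or of covers $L\to B$ whose kernel is a non-abelian minimal normal subgroup. Let $U\to B$ be a cover with kernel $J$. A type $c$ of chief factors below $J$ with $J\le I_c$ determines a type over $B$, namely the module or the cover $U/(J\cap C)$. Distinct types determine distinct types over $B$, and we use the same letter for both.

For a type $c$ over $B$, the \emph{local category} $\cL(B,c)$ is the full subcategory of $\cR_B$ on the covers whose kernel is a product of minimal normal subgroups of type $c$. It is closed under quotients and under subdirect products over $B$. So every cover $U$ has a largest quotient $U_c=U/R_c$ in $\cL(B,c)$. For normal $N\le J$, with image $\bar N$ in $U_c$, one has $(U/N)_c=U_c/\bar N$. If $N$ is minimal normal and not of type $c$, then $\bar N=1$.

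If the kernel of $H\to B$ lies in $\Soc(H)$, then $H$ is the fibre product of the $H_c$, and
\begin{equation}\label{eqn epi}
\Epi(U,H)=\prod_c\Epi(U_c,H_c).
\end{equation}
Indeed, distinct types have no chief factor in common, so a map onto each $H_c$ is onto $H$ by the Jordan--H\"older theorem.
\end{nothing}

\begin{lemma}\label{lemma localize}
Let $U\to B$ be a cover with kernel $J$. Let $N$ and $N_1\ne N_2$ be minimal normal subgroups of type $c$ contained in $J$. Then $m_{U,N}=m_{U_c,\bar N}$. Moreover, for every $\cL(B,c)$-module $M$, the spaces $M(U_c)$ with the induced maps $u$ and $d$ satisfy {\rm (R1)} for $N$ and {\rm (R2)} for $N_1,N_2$.
\end{lemma}

\begin{proof}
Let $X$ be a maximal subgroup not containing $N$. By \ref{noth types}, the image of $J\le I_c$ in $U/X_U$ lies in the socle, so $R_c\le X$. A proper subgroup with non-zero M\"obius value is an intersection of maximal subgroups. Hence only subgroups containing $R_c$ contribute to $m_{U,N}$. This gives the first assertion and (R1).

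If $\bar N_1$ or $\bar N_2$ is trivial, there is no common complement, and (R2) is a tautology. Otherwise the common complements of $N_1,N_2$ correspond to those of $\bar N_1,\bar N_2$. If $\bar N_1\neq\bar N_2$, then (R2) is the relation for $U_c$. If $\bar N_1=\bar N_2$, this group is abelian, and $u\,d$ and all $d_{\theta_X}$ act as the identity. Then (R2) says that $m_{U_c,\bar N_1}=1-a/|\bar N_1|$, where $a$ is the number of complements. This is the definition of $m$.
\end{proof}

\begin{nothing}\label{noth model}
{\bf The objects of $\cL(B,c)$.}\,
For $Y\in\cL(B,c)$ with kernel $J$, let $f(Y)$ be the number of chief factors in $J\cap\Phi(Y)$. Let the \emph{rank} $r(Y)$ be the number of the remaining chief factors in $J$. We also define a parameter $s=s(B,c)$.

\smallskip
(a)\, Let $c$ be given by a module $E$, and put
$$\F:=\End_B(E),\qquad s:=\dim_\F E^B-\dim_\F \rH^1(B,E),\qquad Z:=Z^1(B,E).$$
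Thus $\dim Z=\dim E-s$ and $s\le1$. Moreover, $s=1$ if and only if $E$ is a trivial module $\F_p$ and $B$ has no quotient of order $p$.

Choose an $\F$-complement $\Xi$ of the coboundaries in $Z^2(B,E)$. Let $X=X(Y)$ be the space of cochains $Y\to E$ whose coboundary is inflated from $\Xi$. The coboundary gives a map $\xi\colon X\to\Xi$ with kernel $X_0=Z^1(Y,E)\supseteq Z$, and restriction identifies $X/Z$ with $\Hom_B(J,E)$. By the theory of group extensions, all triples $(X\supseteq Z,\xi)$ with $\xi(Z)=0$ arise in this way. The epimorphisms $Y\to Y'$ correspond to the injections $X(Y')\to X(Y)$ that fix $Z$ and commute with $\xi$. One has $r(Y)=\dim X_0/Z$ and $f(Y)=\dim\xi(X)$.

\smallskip
(b)\, Let $c$ be given by $L\to B$, with non-abelian kernel $N$, and put
$$\Gamma:=\Aut(L\to B),\qquad s:=|N|\,m_{L,N}/|\Gamma|.$$
The objects are the fibre powers $L^r$, which have rank $r$ and $f=0$. An epimorphism $L^r\to L^{r'}$ is an injection $\{1,\dots,r'\}\to\{1,\dots,r\}$ together with an element of $\Gamma^{r'}$.

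\smallskip
In both cases we call $(B,c)$ \emph{singular} if $s$ is a non-negative integer.
\end{nothing}

The following computation goes back to \cite{G} and \cite{DL}.

\begin{lemma}\label{lemma m}
An epimorphism $\phi\colon Y\to Y'$ in $\cL(B,c)$ has $m(\phi)=0$ if and only if $s$ is an integer with $r(Y')\le s<r(Y)$.
\end{lemma}

\begin{proof}
We may assume that $N=\ker\phi$ is minimal normal. Put $r:=r(Y')$. In the abelian case, if $\phi$ does not split, then $r(Y)=r$ and $m(\phi)=1$. If it splits, then $r(Y)=r+1$ and $m(\phi)=1-|Z^1(Y',E)|/|E|=1-|\F|^{r-s}$.

In the non-abelian case, the supplements of $N$ that contain the other $r$ factors contribute $m_{L,N}$. Any other supplement with non-zero M\"obius value lies in a maximal subgroup that misses a second factor. By Baer's theorem this maximal subgroup complements $N$, so it equals the given supplement. It is the preimage of the graph of an isomorphism between the two copies of $L$. There are $r|\Gamma|$ such subgroups, so $m(\phi)=(s-r)|\Gamma|/|N|$.
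\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blocks of the Local Categories}

Throughout this section we work in $\cL(B,c)$. We shall see that all but finitely many indecomposable projective modules are injective. The others are controlled by a single module $\M$.

\begin{notation}\label{nota M}
Suppose that $(B,c)$ is singular. Let $Y_*$ be the object of rank $s$ with $f(Y_*)$ as large as possible, and put $\G:=\Aut(Y_*)$ and $\M:=\M_{Y_*}$. Every object of rank at most $s$ is a quotient of $Y_*$, and every object that properly covers $Y_*$ has rank greater than $s$. By Lemma~\ref{lemma m} and (\ref{eqn ud}), $\M(Y)$ is the space of functions on $\Epi(Y_*,Y)$, and $u$ acts by pullback.

For arbitrary $(B,c)$, and $Y$ with $r=r(Y)$ and $f=f(Y)$, put
\begin{equation}\label{eqn delta}
\delta(Y):=\begin{cases}
\max\{j\ge0\mid (j+1)(j+s-r)\le s\}&\text{if $(B,c)$ is singular and $f=0$,}\\
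r&\text{if $(B,c)$ is singular and $1\le f\le\dim_\F E$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $s\in\{0,1\}$, and thus for all singular abelian types, the first line equals $\max(0,r-s)$.
\end{notation}

\begin{proposition}\label{prop M}
Suppose that $(B,c)$ is singular.

\smallskip
{\rm (a)}\, A simple $\Aut(Y)$-module occurs in $\rH_j(Y;\M)$ for at most one $j$.

\smallskip
{\rm (b)}\, For every $j\ge 0$, every simple $\G$-module occurs in some $\rH_j(Y;\M)$.

\smallskip
{\rm (c)}\, $\rH_j(Y;\M)$ vanishes for $j>\delta(Y)$, and is non-zero for $j=\delta(Y)>0$.
\end{proposition}

\begin{proof}
We compute the homology. Suppose first that $c$ is abelian, and put $X:=X(Y)$. Write $X(Y_*)=X_*\oplus\Xi$, where $X_*=\ker\xi$ has dimension $\dim E$. Quotients of $Y$ correspond to subspaces $Z\subseteq X'\subseteq X$, and we write $\St(X/X')$ for the corresponding Steinberg module. The space $\M(X')$ consists of the functions on the set of linear maps $g\colon X'\to X_*$ that fix $Z$ and are injective on $X'\cap X_0$.

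The normal subgroup $\Hom(\Xi,X_*)$ of $\G$ acts by $g\mapsto g+h\xi$. Its characters are $h\mapsto\psi(\mathrm{tr}(h\chi))$ with $\chi\in\Hom(X_*,\Xi)$, where $\psi$ is a fixed non-trivial additive character of $\F$. The $\chi$-part $\M^\chi(X')$ vanishes unless $\im\chi\subseteq\xi(X')$. In that case it has a basis indexed by the injections $X'\cap X_0\to X_*$ that fix $Z$. So it depends only on $X'\cap\xi^{-1}(\im\chi)$. By Lemma~\ref{lemma homology}(b), only the $\chi$ with $\im\chi=\xi(X)$ contribute to the homology. In particular we may assume $f\le\dim E$. Three cases remain.

\smallskip
\emph{Case $s=0$.}\, Here $\G=\Hom(\Xi,Z)$. The system $\M^\chi$ is supported on the $X'$ with $X/Z=X'/Z\oplus X_0/Z$, where it is one-dimensional. Its homology is $\bigoplus_{X'}\St(X/X')\otimes\M^\chi(X')$, in degree $r$.

\smallskip
\emph{Case $s=1$, $f=0$.}\, Here $Z=0$, $X_*=\F_p$ and $\G=\Hom(\Xi,\F_p)\rtimes\F_p^\times$. For $r=0$ the homology is the trivial module in degree $0$. For $r\ge1$ the Koszul complex is
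$$\St(X)\longrightarrow\bigoplus_{\ell}\St(X/\ell)\otimes\M(\ell),$$
summed over the lines of $X$. The differential is injective, because the constant system is acyclic. So the homology lies in degree $r-1$. For a character $\theta$ of $\F_p^\times$, its $\theta$-part is parabolically induced from $\theta\otimes\St(\F_p^{r-1})$, modulo $\St(X)$ if $\theta=1$. By dimensions, this is non-zero unless $\theta=1$ and $r=1$.

\smallskip
\emph{Case $s=1$, $f=1$.}\, The non-zero $\chi$ with image $\xi(X)$ belong to one simple $\G$-module; fix one of them. The system $\M^\chi$ is supported on the lines and planes not contained in $X_0$. These correspond to the points $a$ and the affine lines of $\xi^{-1}(\chi(1))$. At a point $a$, the system is spanned by $v_a\colon g\mapsto\psi(g(a))$. At an affine line it is spanned by the $v_a$ on that line, with the single relation $\sum v_a=0$. Decompose the Koszul complex under translation by $X_0$. The part belonging to $\eta\in X_0^*$ is
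$$\St(X_0)\longrightarrow\bigoplus_{\ell\subseteq X_0,\ \eta(\ell)\ne0}\St(X_0/\ell).$$
This is the Koszul complex of the system that is $\C$ on the subspaces of $X_0$ meeting $\ker\eta$ trivially, and zero elsewhere. For $\eta\ne0$ it is acyclic, by Lemma~\ref{lemma homology}(b). So the homology is $\St(X_0)$, in degree $r$.

\smallskip
This proves (a)--(c) for abelian types. Now let $c$ be non-abelian, so that $\G=\Gamma\wr\mathfrak S_s$. The Koszul complex is spanned by placements of non-attacking rooks on an $r\times s$ board, each rook carrying a function on $\Gamma$. The degree is the number of empty rows, and the differential adds a rook with the constant function. For a partition $\rho$ put
$$\rho^{(j)}:=(\rho_1+1,\dots,\rho_j+1,\rho_{j+2},\rho_{j+3},\dots).$$
If only constant functions are used, we have the cochain complex of the chessboard complex, twisted by the sign of $\mathfrak S_r$. The theorem of Friedman and Hanlon \cite{FH} (see also \cite[Theorem~6.1]{SW}) says that its homology in degree $j$ is the sum of the products of Specht modules $S^{\rho^{(j)}}\otimes S^\rho$, over all $\rho\vdash s$ with $|\rho^{(j)}|=r$. The partition $\nu=\rho^{(j)}$ determines $(\rho,j)$: the decreasing sequence $(\rho_i-i)_i$ arises from $(\nu_i-i-1)_i$ by inserting $s-r-1$, in position $j+1$.

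In general, split the functions on $\Gamma$ into constants and functions of sum zero. The differential does not affect rooks of the second kind. Fixing $a$ such rooks leaves the previous complex for an $(r-a)\times(s-a)$ board. Thus the same formula holds for multipartitions, with $\rho\mapsto\rho^{(j)}$ applied to the component of the trivial character of $\Gamma$. This gives (a) and (b). The size condition reads $\rho_{j+1}=j+s-r$, and $(j+1)\rho_{j+1}\le s$. This gives (c), and shows that degree $\delta(Y)>0$ is attained with $a=0$.
\end{proof}

A label $(Y,V)$ is called \emph{exceptional} if $(B,c)$ is singular and $V$ occurs in $\rH_*(Y;\M)$. Otherwise it is called \emph{regular}. The preceding proof lists all exceptional labels.

\begin{theorem}\label{thm local}
{\rm (a)}\, If $\lambda$ is regular, then $P_\lambda=\Delta_\lambda=S_\lambda=\nabla_\lambda$.

\smallskip
{\rm (b)}\, Let $(B,c)$ be singular. For every simple $\G$-module $\rho$ and every $j\ge0$, the $\rho$-part of $\rH_j(-;\M)$ consists of a single label $\lambda_j=\lambda_j(\rho)$. These labels are pairwise distinct. One has $\Delta_{\lambda_0}=P_{\lambda_0}$, the modules $P_{\lambda_{j+1}}$ are duals of projective modules, and there are exact sequences
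$$0\to\Delta_{\lambda_j}\to P_{\lambda_{j+1}}\to\Delta_{\lambda_{j+1}}\to0,\qquad 0\to S_{\lambda_{j+1}}\to\Delta_{\lambda_j}\to S_{\lambda_j}\to0.$$

{\rm (c)}\, For every module $M$, one has $\rH_n(Y;M)=0$ for $n>\delta(Y)$.
\end{theorem}

\begin{proof}
Call $Y$ \emph{large} if $(B,c)$ is non-singular or $r(Y)>s$. For such $Y$, the module $P_Y$ is self-dual by Lemmas~\ref{lemma selfdual} and~\ref{lemma m}, hence injective. Call a label $\nu$ \emph{small} if $S_\nu$ vanishes on all large objects. If $\nu$ is not small, then $P_\nu$ is a summand of some $P_Y$ with $Y$ large. So it is injective, and dual to a projective module.

We determine the small labels in the singular case. Consider the modules that vanish on large objects. Every other object is a retract of $Y_*$, since $d_\phi u_\phi=m(\phi)$. Each $[L]$ factors through $L$, so the endomorphisms of $Y_*$ act on these modules through $\C\G$. Hence these modules are semisimple and determined by their value at $Y_*$. Since $\M(Y_*)=\C\G$, the simple ones are the isotypic parts $S_\rho$ of $\M$ under $\G$. Write $P_\rho$ for their projective covers.

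Let $Q_\bullet$ be the minimal projective resolution of $\Delta_\lambda$, where $\lambda=(Y,V)$. By duality and Lemma~\ref{lemma homology}(f), the multiplicity of $P_\rho$ in $Q_j$ equals that of $V$ in $\rH_j(Y;S_\rho)$. If the resolution has positive length, then its last term has no injective summand.

Suppose that $\lambda$ is regular. Then all terms are injective, so $\Delta_\lambda=P_\lambda$ is dual to a projective module. It therefore has a costandard quotient. But a non-zero map from $\Delta_\lambda$ to a costandard module has target $\nabla_\lambda$ and image $S_\lambda$. So $\nabla_\lambda=S_\lambda$, and (a) follows by duality.

Suppose that $\lambda$ is exceptional. By Proposition~\ref{prop M}(a), small labels occur in exactly one term $Q_j$. So the resolution has length $j$, and $Q_0,\dots,Q_{j-1}$ are injective. Let $\Omega^i$ be the $i$-th syzygy. If $i<j$ and $\Omega^i$ is indecomposable, then $\Omega^{i+1}\subset Q_i$ is an injective envelope, since otherwise $\Omega^i$ would have a projective summand. Moreover, $\Omega^{i+1}$ is indecomposable, since a decomposition would induce one of $\Omega^i$. By induction, $Q_j=P_\rho$ for a single $\rho$, and $\Delta_\lambda$ is the $j$-th cosyzygy of $P_\rho$. Thus $\lambda$ and $(\rho,j)$ determine each other, and all pairs $(\rho,j)$ occur by Proposition~\ref{prop M}(b). The first exact sequence follows. The second one follows from the reciprocity $[\Delta_\nu:S_\lambda]=(P_\lambda:\Delta_\nu)$.

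Finally, $\Delta_{\lambda_j}$ has projective dimension $j$. So (c) follows from Proposition~\ref{prop M}(c), duality and Lemma~\ref{lemma homology}(f).
\end{proof}

\begin{nothing}\label{noth local tilting}
{\bf The local factors.}\,
For $Y\in\cL(B,c)$, put $\nabla_Y:=\Delta_Y^\circ$. Let $S_Y$ be the image of the natural map $\Delta_Y\to\nabla_Y$, and let $T_Y$ be an injective envelope of $\Delta_Y$. For an exceptional label $\lambda=(Y,V)=\lambda_j(\rho)$, write $\lambda^+=(Y^+,V^+):=\lambda_{j+1}(\rho)$. Then $T_Y$ is a direct sum of modules $\Delta_\lambda$, with $\lambda$ regular, and $P_{\lambda^+}$, with $\lambda$ exceptional. Theorem~\ref{thm local} has the following consequences.

\smallskip
(a)\, Each $F_Y$, for $F\in\{\Delta,\nabla,S,T\}$, has value $\C\Aut(Y)$ at $Y$. It vanishes on objects that do not map onto $Y$.

\smallskip
(b)\, Both $T_Y$ and $T_Y^\circ$ have finite standard filtrations. Also, $\gamma(Y';T_Y)=0$ for $Y'\not\cong Y$, since otherwise some map $P_{\lambda^+}\to\Delta_{\lambda^+}$ would split.

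\smallskip
(c)\, The modules $F_Y$ can be chosen functorially with respect to isomorphisms of triples $(B,c,Y)$. This is clear for $\Delta,\nabla,S$. For $T$, consider one triple in each isomorphism class. The action of each of its automorphisms on $\Delta_Y$ extends to the injective envelope. All such extensions form a group, which is an extension of the finite automorphism group of the triple by a unipotent subgroup of $\Aut(T_Y)$. In characteristic $0$ such an extension splits, and we fix a splitting.

\smallskip
(d)\, There is a unique map $T_Y\to\nabla_Y$ that is the identity at $Y$. It identifies the head of $T_Y/\Delta_Y$ with $\nabla_Y/S_Y$. So $T_Y(U)$ has a functorial filtration whose associated graded space is
\begin{equation}\label{eqn local T}
\C\Epi(U,Y)\ \oplus\ \bigoplus_{Y'}\C\Epi(U,Y')\otimes_{\Aut(Y')}\rH_0(Y';\nabla_Y/S_Y).
\end{equation}
The last factor is $\bigoplus V^+\otimes V^*$, summed over the exceptional labels $(Y,V)$ with $Y^+=Y'$.
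\end{nothing}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}

We now return to $\cR$. Fix a group $H$, put $Q:=H/\Soc(H)$, and let $\Sigma$ be the set of types in $\Soc(H)$. These are types over $Q$, and $H$ is the fibre product of the $H_c$ with $c\in\Sigma$.

\begin{definition}\label{defi euler}
Let $\pi\colon U\to Q$ be an epimorphism with kernel $J$. The \emph{places} of $\pi$ are the elements of $\Sigma$ and all further types of chief factors of $U$ below $J$. For $c\in\Sigma$, put $B_c:=Q$. For any other place, put
$$B_c:=U/(J\cap I_c)\quad\text{and}\quad H_c:=B_c.$$
In both cases let $U_c=U/R_c$ be the localization of $U$ in $\cL(B_c,c)$. For $F\in\{\Delta,\nabla,S,T\}$, define
$$F(U,\pi):=\bigotimes_cF_{H_c}(U_c),\qquad F_H(U):=\bigoplus_{\pi\in\Epi(U,Q)}F(U,\pi).$$

Let $\phi\colon U\to U'$ be an epimorphism, and let $\pi=\pi'\phi$. Between $F(U',\pi')$ and $F(U,\pi)$, define $u_\phi$ and $d_\phi$ as tensor products of local maps, as follows. If $c$ is a place of $\pi'$, then $\phi$ identifies the two groups $B_c$, and we use $U_c\to U'_c$ together with \ref{noth local tilting}(c). If not, we use $U_c\to B_c$ and $F_{B_c}(B_c)=\C$. If $\pi$ does not factor through $\phi$, we let $d_\phi$ vanish on $F(U,\pi)$.

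We call $\pi$ \emph{admissible} if it lifts to an epimorphism $U\to H$. An admissible $\pi$ is \emph{faithful} if $\Soc_c(U)\cap R_c=1$ for all places $c$. We write $N_c$ for the image of $\Soc_c(U)$ in $U_c$.
\end{definition}

\begin{lemma}\label{lemma module}
The spaces $F_H(U)$ form an $\cR$-module with a commuting action of $\Aut(H)$. Only admissible $\pi$ contribute, and $F_H(H)$ is the regular bimodule $\C\Aut(H)$.
\end{lemma}

\begin{proof}
The last sentence follows from \ref{noth local tilting}(a) and (\ref{eqn epi}). An automorphism $\sigma$ of $H$ maps $F(U,\pi)$ to $F(U,\sigma\pi)$, by transport of structure on the factors in $\Sigma$ and by the identity on the others. This action commutes with the maps $u$ and $d$, and these maps are functorial.

We check (R1) and (R2), starting from a summand with $\pi$ admissible. A lift of $\pi$ maps $\Soc(U)$ into $\Soc(H)$, so $\Soc(U)\le J$. Hence all maps in the relation, including the $\theta_X$, are maps over $Q$. Dividing by a minimal normal subgroup of type $c$ changes only the factor at $c$. So (R1) follows from Lemma~\ref{lemma localize}.

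If $N_1$ and $N_2$ have different types, they affect different factors and have no common complement, so (R2) holds. Suppose that both have type $c$. For $c'\ne c$, the group $U_{c'}$ is a quotient of $U/N_1N_2$, and all maps in (R2) induce the identity on it. So (R2) follows from Lemma~\ref{lemma localize}, applied to the factor at $c$.
\end{proof}

We turn the action of $\Aut(H)$ into a right action by inversion. Our main result is the following.

\begin{theorem}\label{thm main}
Let $H\in\cD$, and let $V$ be a simple $\C\Aut(H)$-module.

\smallskip
{\rm (a)}\, For $F=\Delta,\nabla,S,T$, the restriction of $F_{H,V}:=F_H\otimes_{\Aut(H)}V$ to $\cD$ is, respectively, the standard, costandard, simple and indecomposable tilting $A$-module with label $(H,V)$. If $\Inn(H)$ acts trivially on $V$, then the corresponding biset functor is given by {\rm(\ref{eqn biset})}.

\smallskip
{\rm (b)}\, For every group $U$, there is an isomorphism of graded $\Aut(U)\times\Aut(H)$-modules
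$$\rH_*(U;F_H)\cong\bigoplus_{\pi\ \mathrm{faithful}}\ \bigotimes_c\rH_*(U_c,N_c;F_{H_c}).$$
\end{theorem}

Simplicity and indecomposability will be deduced from the next lemma. It says that at least one relevant crown lies entirely in the socle.

\begin{lemma}\label{lemma crown}
If $\pi\colon U\to Q$ is faithful and $U\not\cong H$, then there is a place $c$ such that $U_c\not\cong H_c$ and $N_c$ is the whole kernel of $U_c\to B_c$.
\end{lemma}

\begin{proof}
Let $J_c\le J$ be the kernel of $U\to B_c$, and call $c$ \emph{active} if $U_c\not\cong H_c$. Choose a lift $\phi\colon U\to H$ of $\pi$ and a minimal normal subgroup $N\le\ker\phi$, say of type $c_0$. The induced epimorphism $U_{c_0}\to H_{c_0}$ kills the image of $N$, which is non-trivial by faithfulness. So active places exist. Choose an active place $c$ with $J_c$ minimal.

Let $c'\ne c$ be active or in $\Sigma$. We claim that $J/R_{c'}$ has no chief factor of type $c$. Those in $J_{c'}/R_{c'}$ have type $c'$. If $c'\in\Sigma$, then $J_{c'}=J$. If $c'$ is active, a chief factor of type $c$ between $J_{c'}$ and $J$ would give $J_{c'}<J\cap I_c=J_c$, contrary to the choice of $c$. This proves the claim.

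Let $D$ be the intersection of $J$ with all these $R_{c'}$. Then $J/D$ has no chief factor of type $c$. All chief factors of $J_c/R_c$ have type $c$, so $J_c=R_c(D\cap J_c)$. On the other hand, every type in $\Soc(U)$ is active or in $\Sigma$, by faithfulness. So, again by faithfulness, $D\cap R_c$ contains no minimal normal subgroup, and is trivial. Hence $D\cap J_c$ is $U$-isomorphic to $J_c/R_c$. It therefore lies in $\Soc_c(U)$, and it maps onto $J_c/R_c$.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm main}.}\;
We start with (b). By Lemma~\ref{lemma homology}(a), we may work on $[1,\Soc(U)]$. There the system of $F_H$ is a direct sum over the admissible $\pi$. Each summand is the external tensor product of the systems
\begin{equation}\label{eqn systems}
\cF_c\colon N\mapsto F_{H_c}(U_c/\bar N)\quad\text{on }[1,\Soc_c(U)].
\end{equation}
If $\Soc_c(U)\cap R_c\ne1$, then $\rH_*(\cF_c)=0$ by Lemma~\ref{lemma homology}(b). Otherwise $\rH_*(\cF_c)=\rH_*(U_c,N_c;F_{H_c})$. Now apply Lemma~\ref{lemma homology}(c).

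The same decomposition holds for $\rH^0$ and for $\gamma$; note that $d_N$ is bijective on the summand $\pi$ if $N\le\Soc_c(U)\cap R_c$. Also, $F_H^\circ$ is built from the modules $F_{H_c}^\circ$ in the same way, so (b) holds for it as well.

We turn to (a). For $F=\Delta$, formula (\ref{eqn epi}) shows that the elements $u_\phi\cdot\mathrm{id}_H$, with $\phi\in\Epi(U,H)$, form a basis of $F_H(U)$. So $F_H$ is the module $\Delta_H$ of \ref{noth standard}. The case $F=\nabla$ follows by duality.

Let $U\not\cong H$. By Lemma~\ref{lemma crown}, each faithful $\pi$ has a factor with $U_c\not\cong H_c$ and with $N_c$ the whole kernel. For $F=S$, both $\rH_0$ and $\rH^0$ vanish on this factor. For $F=T$, the map $\gamma$ vanishes on it, by \ref{noth local tilting}(b). Thus
$$\rH_0(U;S_H)=0=\rH^0(U;S_H)\quad\text{and}\quad\gamma(U;T_H)=0\qquad(U\not\cong H).$$
So $S_{H,V}$ is generated by its value $V$ at $H$, and every non-zero submodule is non-zero at $H$. Hence it is simple.

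By (b), \ref{noth local tilting}(b) and Lemma~\ref{lemma homology}(e), the homology of $T_H$ and of $T_H^\circ$ vanishes in positive degrees. By Lemma~\ref{lemma homology}(f), both have standard filtrations as $A$-modules. So $T_{H,V}$ is tilting. An indecomposable summand with label $(U,W)$ is non-zero at $U$ and zero on the proper quotients of $U$. Hence $\gamma(U;T_H)\ne0$, and so $U\cong H$. Since $T_{H,V}(H)=V$, there is exactly one summand, and its label is $(H,V)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application I: Tilting Characters and Extensions}\label{sec tilting}

By \ref{nota A}(b), the following formulas hold for $A$, and also for biset functors when both labels lie in $\Lambda'$.

\begin{corollary}\label{cor characters}
Let $(H,V)$ and $(K,W)$ be labels, and let $\pi$ run over the faithful epimorphisms $K\to H/\Soc(H)$.

\smallskip
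{\rm (a)}\, Let $\Theta_c$ be the space {\rm(\ref{eqn local T})} for $U=K_c$ and $Y=H_c$, keeping only the epimorphisms that are injective on $N_c$. Then $(T_{H,V}:\Delta_{K,W})$ is the multiplicity of $W$ in
$$\Bigl(\bigoplus_\pi\bigotimes_c\Theta_c\Bigr)\otimes_{\Aut(H)}V.$$

{\rm (b)}\, The dimension of $\Ext^n(\Delta_{K,W},S_{H,V})$ is the multiplicity of $W$ in the degree $n$ part of
$$\Bigl(\bigoplus_\pi\bigotimes_c\rH_*(K_c,N_c;S_{H_c})\Bigr)\otimes_{\Aut(H)}V.$$
For a local label $\lambda=(Y,V')$, put $C(\lambda):=\C\{\phi\in\Epi(K_c,Y)\mid N_c\cap\ker\phi=1\}\otimes_{\Aut(Y)}V'$. If $\lambda$ is regular, then $\rH_*(K_c,N_c;S_\lambda)$ is $C(\lambda)$ in degree $0$. If $\lambda$ is exceptional, it is the homology of a finite complex $\cdots\to C(\lambda^{++})\to C(\lambda^+)\to C(\lambda)$.
\end{corollary}

\begin{proof}
The two numbers are $\dim\Hom(T_{H,V},\nabla_{K,W})$ and $\dim\Ext^n(S_{H,V},\nabla_{K,W})$. Apply Theorem~\ref{thm main}(b) and Lemma~\ref{lemma homology}(e),(f). The complex comes from the resolution $\cdots\to\Delta_{\lambda^+}\to\Delta_\lambda\to S_\lambda\to0$ given by Theorem~\ref{thm local}(b).
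\end{proof}

The Burnside functor is the standard functor with label $(1,\C)$. For its tilting hull the answer is purely group-theoretic.

\begin{definition}
A group is \emph{critical} if it is one of the following:

\smallskip
(i)\, $C_p\times C_p$, for a prime $p$;

\smallskip
(ii)\, $E\rtimes B$, where $B\ne1$ and $E$ is a faithful simple $B$-module with $\rH^1(B,E)=0$;

\smallskip
(iii)\, the fibre power $L^{s+1}$ over $L/N$, where $N$ is non-abelian and is the unique minimal normal subgroup of $L$, and the number $s$ of \ref{noth model}(b) is a non-negative integer.

\smallskip\noindent
A \emph{critical family} of $U$ is a possibly empty set $\cN$ of normal subgroups such that the quotients $U/R$, for $R\in\cN$, are critical and their socles have pairwise distinct types.
\end{definition}

\begin{corollary}\label{cor burnside}
Let $T$ be the indecomposable tilting biset functor with label $(1,\C)$. Then $\dim T(G)$ is the number of conjugacy classes of pairs $(U,\cN)$, where $U\le G$ and $\cN$ is a critical family of $U$. Moreover, $(T:\Delta_{K,W})$ is the multiplicity of $W$ in the permutation module on the critical families of $K$ with trivial intersection.
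\end{corollary}

\begin{proof}
For $H=1$ there is a single $\pi$, and $H_c=B_c=U/I_c$. The label $(B_c,\C)$ is exceptional if and only if $(B_c,c)$ is singular. By the proof of Proposition~\ref{prop M}, its successor then belongs to the object with $r=s+1$ and $f=0$. These objects are the critical groups. The last factor in (\ref{eqn local T}) is $\C$, with trivial action of all automorphisms. So the basis elements of the local factor correspond to choosing at most one critical quotient of $U$ with socle of type $c$. Hence $T_{1,\C}(U)$ is the permutation $\Aut(U)$-module on the critical families, and (\ref{eqn biset}) gives the first assertion.

A minimal normal subgroup of $K$ can only survive in a critical quotient whose socle has its type. So the conditions of Corollary~\ref{cor characters}(a) say exactly that $\cN$ has trivial intersection.
\end{proof}

\begin{example}
(a)\, Let $\cD$ consist of the subquotients of $\mathfrak S_4$, as in \cite[Example~7.9]{BD2}. The critical groups in $\cD$ are $C_2^2$, $\mathfrak S_3$, $\mathfrak A_4$ and $\mathfrak S_4$. The group $\mathfrak S_4$ has two critical families with trivial intersection, namely $\{1\}$ and $\{1,V_4\}$. Omitting trivial modules from the labels, we get
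$$[T]=[\Delta_1]+[\Delta_{C_2^2}]+[\Delta_{\mathfrak S_3}]+[\Delta_{\mathfrak A_4}]+2[\Delta_{\mathfrak S_4}].$$

(b)\, Let $K=\mathfrak S_3\times C_2\in\cD$. By Corollary~\ref{cor characters}(b), each of the groups $\Ext^1(\Delta_{\mathfrak S_3},S_{C_2})$, $\Ext^1(\Delta_K,S_{\mathfrak S_3})$ and $\Ext^1(\Delta_K,S_{C_2})$ is one-dimensional. So the labels admit no length function for which the groups $\Ext^n(\Delta,S)$ satisfy the parity vanishing of Kazhdan--Lusztig theory.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application II: Global Dimension}\label{sec gldim}

\begin{notation}
Let $K$ be a group, and put $\bar K:=K/\Soc(K)$. For a type $c$ in $\Soc(K)$, let $K(c)\in\cL(\bar K,c)$ be the quotient of $K$ by the other homogeneous components of the socle. With the numbers (\ref{eqn delta}), put
$$\delta(K):=\sum_c\delta(K(c)).$$
\end{notation}

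\begin{theorem}\label{thm gldim}
Over any field of characteristic $0$, the algebra $A$ and the category of biset functors on $\cD$ both have global dimension $2\max_{K\in\cD}\delta(K)$.
\end{theorem}

\begin{proof}
Both algebras are defined over $\mathbb Q$, and in characteristic $0$ the global dimension does not change under field extension. So we may work over $\C$. For either algebra, let $n$ be the largest projective dimension of a standard module. By duality, this is also the largest injective dimension of a costandard module. We proceed in three steps.

\smallskip
\emph{Step 1: the global dimension is $2n$.}\, This is the argument of \cite{MO}. The $n$-th syzygy of any module has a standard filtration, which gives the upper bound. Every simple module embeds in a costandard module, so some $\Ext^n(\nabla_\lambda,\nabla_\nu)$ is non-zero. Hence the minimal tilting resolution $T_\bullet$ of $\nabla_\lambda$ has length $l\ge n$. Its dual is a coresolution of $\Delta_\lambda$. An isomorphism $T_l\to T_l^\circ$ defines a chain map of degree $2l$. This is not null-homotopic, because all differentials are radical maps. So $\Ext^{2l}(\nabla_\lambda,\Delta_\lambda)\ne0$.

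\smallskip
\emph{Step 2: $\Delta_{K,W}$ has projective dimension at most $\delta(K)$.}\, By \ref{nota A}(b), it suffices to treat $A$. Consider the system $\cF_c$ of (\ref{eqn systems}), for $F=S$, $U=K$, an admissible $\pi$ and a type $c$ in $\Soc(K)$. The group $B_c$ is a quotient of $\bar K$. By Lemmas~\ref{lemma pres} and~\ref{lemma localize}, the assignment $Y\mapsto S_{H_c}(Y_c)$ is a module over $\cL(\bar K,c)$, and $\cF_c$ is its system at $K(c)$. By Theorem~\ref{thm local}(c), the homology of $\cF_c$ vanishes above degree $\delta(K(c))$. The remaining places contribute in degree $0$ only. So $\rH_i(K;S_H)=0$ for all $H$ and all $i>\delta(K)$, which proves the claim.

\smallskip
\emph{Step 3: for biset functors, $n\ge\delta(K)$ for every $K\in\cD$.}\, By \ref{nota A}(b), this implies the same for $A$. Put $B:=\bar K$ and $\delta:=\delta(K)$, and assume $\delta>0$. Form a quotient $K'$ of $K$ as follows. Divide by $\Soc_c(K)$ whenever $\delta(K(c))=0$, and by the Frattini part of $\Soc_c(K)$ whenever $s(B,c)=0$. Then $K'$ is a fibre product over $B$ of objects $K'(c)$ of singular local categories, and the numbers $\delta(K'(c))$ are positive with sum $\delta$. Let $N$ be the kernel of $K'\to B$.

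Let $Y$ be the fibre product over $B$ of the objects $Y_*$ of these local categories. Let $M:=\M_Y$ be the $\cR$-module of Lemma~\ref{lemma selfdual}; the group $Y$ need not lie in $\cD$. By (\ref{eqn ud}), the system $N'\mapsto M(K'/N')$ on $[1,N]$ splits according to the image of $L$ in $B\times Y$. Let $\cF$ be the summand spanned by the $[L]$ with $L\le (K'/N')\times_BY$. For such $L$, Lemma~\ref{lemma localize} gives $m(L\to Y)=\prod_cm(L_c\to Y_c)$. This is non-zero if and only if $L\to Y$ is bijective. So, by (\ref{eqn epi}), $\cF$ is the external tensor product of the systems of the local modules $\M$, and
$$\rH_\delta(\cF)=\bigotimes_c\rH_{\delta(K'(c))}(K'(c);\M).$$

Conjugation by $K'$ permutes the summands. The stabilizer of $\cF$ is the preimage $\tilde Z$ of the centre of $B$. We claim that $\tilde Z$ fixes a non-zero vector in each factor, and we use the cases in the proof of Proposition~\ref{prop M}.
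\begin{itemize}
\item If $c$ is abelian and $s=0$, then $f=0$. The factor is the Steinberg module of a lattice of normal subgroups, on which conjugation acts trivially.
\item If $c$ is abelian and $s=1$, then $\tilde Z$ centralizes $B$ and the central kernel of $K'(c)\to B$. It centralizes $K'(c)$, because $\Hom(B,\F_p)=0$.
\item If $c$ is non-abelian, then $\tilde Z$ acts through $\Gamma^r$. It fixes the part with $a=0$.
\end{itemize}
Hence $\rH_\delta(K',N;M)^{K'}\ne0$.

These invariants are the homology of the system $N'\mapsto M(K'/N')^{K'}=e_{K'/N'}\eps M$. So they define a homological functor on biset functors. By Lemma~\ref{lemma homology}(e), it vanishes in positive degrees on all functors with a standard filtration. The $n$-th syzygy of the restriction of $\eps M$ to $\cD$ has such a filtration. Therefore $n\ge\delta$.
\end{proof}

\begin{corollary}
Let $G$ be nilpotent, and for each prime $p$ dividing $|G|$ let $n_p$ be the largest rank of an elementary abelian $p$-subquotient. In characteristic $0$, the category of biset functors on the subquotients of $G$ has global dimension $2\sum_p(n_p-1)$. If $G$ is abelian, this is also the global dimension of its double Burnside algebra.
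\end{corollary}

\begin{proof}
All types of a subquotient $K$ are trivial modules $\F_p$. If $s=1$ and $f=0$, then $\delta(K(c))=r-1$. If $s=f=0$, then $\delta(K(c))=r$ and $K$ has a quotient $C_p^{r+1}$. If $f=1$, then $\delta(K(c))\le r$ and $\Soc_c(K)\cong C_p^{r+1}$. In all other cases $\delta(K(c))=0$. So $\delta(K)\le\sum_p(n_p-1)$, with equality for $K=\prod_pC_p^{n_p}$. For abelian $G$, evaluation at $G$ is an equivalence from these functors to the modules over the double Burnside algebra \cite{Ro1}.
\end{proof}

\begin{example}
The global dimension is $2$ for the subquotients of $\mathfrak S_4$ and for those of $\mathfrak A_5$. It is $4$ for the subquotients of $\mathfrak S_3\times C_2$. Theorem~\ref{thm gldim} does not extend to arbitrary double Burnside algebras: that of $\mathfrak A_5$ has infinite global dimension \cite{Ro2}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
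\end{document}
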